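\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\D}{\mathsf{D}}
\newcommand{\kD}{k_{\mathsf{D}}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\vv}{\mathsf{v}}
\numberwithin{equation}{section}

\begin{document}

\title{A polynomial threshold for the generalized Davenport constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group of exponent $n\ge 2$, and let $\D_k(G)$ be the least length that forces a sequence over $G$ to have $k$ disjoint non-empty zero-sum subsequences. Freeze and Schmid showed that $\D_k(G)=\D_0(G)+kn$ from some index $\kD(G)\le(2|G|)^{4|G|+2}$ on. We prove this equality for all $k\ge 2\eta(G)|G|/(n(n+1))$, and deduce that $\kD(G)=O(|G|^{1.94})$. For elementary $2$-groups of every rank we determine $\D_0(G)$ and $\kD(G)$ exactly, and we determine $\D_k(G)$ for all $k$ up to an error $o(|G|)$. In particular, no general bound for $\kD(G)$ can be better than linear in $|G|$.
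\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dependence on $k$ of the $k$-wise Davenport constant $\D_k(G)$ of a finite abelian group $G$. This is the least $\ell$ such that any $\ell$ elements of $G$, repetitions allowed, contain $k$ disjoint non-empty subsequences with sum zero.

These constants go back to F.~Halter-Koch \cite{HK}, and their role in the inductive method was brought out by Ch.~Delorme, O.~Ordaz, and D.~Quiroz \cite{DOQ}. M.~Freeze and W.~A.~Schmid \cite{FS} proved that there is an integer $\D_0(G)\ge 0$ with
\begin{equation}\label{eq:ap}
\D_k(G)=\D_0(G)+k\exp(G)
\end{equation}
for all large $k$. For the least index $\kD(G)$ from which \eqref{eq:ap} holds they obtained the bound $(2|G|)^{4|G|+2}$. They also showed that $\D_0(C_2^r)-\lceil(2^r-1)/3\rceil$ lies between $0$ and $2^{r/2}$ for $r\ge2$, and left open whether it always vanishes. Later work treats fixed $k$ for elementary $2$-groups (A.~Plagne and W.~A.~Schmid \cite{PS}) and families of groups of rank three (B.~Girard and W.~A.~Schmid \cite{GS}, and S.~C.~Yiu \cite{Yiu}, who also corrects the value of $\D_0(C_3^3)$ quoted in \cite{FS}). We know of no improvement of the general bound for $\kD(G)$, and of no determination of $\D_0(C_2^r)$ or $\kD(C_2^r)$ for $r\ge6$.

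We have two aims. The first is a polynomial bound for every group. With $n=\exp(G)$, Theorem \ref{thm:main} gives
\[
\kD(G)\le\left\lceil\frac{2\,\eta(G)\,|G|}{n(n+1)}\right\rceil ,
\]
where $\eta(G)\le|G|$ is the least length forcing a non-empty zero-sum subsequence of length at most $n$. It follows that $\kD(G)=O(|G|^{1.94})$ with an absolute constant, and that $\kD(G)=O_r(|G|/n)$ for groups of rank $r$.

The second aim is to settle the case of elementary $2$-groups. Theorem \ref{thm:two} states that $\D_0(C_2^r)=\lceil(2^r-1)/3\rceil$ for all $r\ge2$, and that $\kD(C_2^r)$ equals $(2^r-2)/3$ for odd $r\ge3$ and $(2^r-7)/3$ for even $r\ge4$. Theorem \ref{thm:profile} gives $\D_k(C_2^r)$ up to $o(2^r)$ in the whole range of $k$. Thus the best bound in terms of the order that one could hope for is about $|G|/3$. We obtain it for all but finitely many groups of each rank, but we do not prove a linear bound for all groups (see Remark \ref{rem:open}).

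Section \ref{sec:prel} fixes the notation. Section \ref{sec:short} contains two bounds for sequences without short zero-sum subsequences, which are used in Section \ref{sec:kD} to bound $\kD(G)$. Section \ref{sec:two} is devoted to elementary $2$-groups.

\section{Preliminaries}\label{sec:prel}

Our notation mostly follows \cite{FS,GHK}. Throughout, $G$ is a non-trivial finite abelian group, written additively, and $n=\exp(G)$. A cyclic group of order $n$ is denoted by $C_n$.

\subsection{Sequences}
A \emph{sequence} over $G$ is a finite multiset of elements of $G$, written multiplicatively. Its length is $|S|$, and $\vv_g(S)$ is the multiplicity of $g$ in $S$. We write $T\mid S$ if $T$ is a subsequence of $S$, and then $T^{-1}S$ is what remains after removing $T$. A \emph{zero-sum sequence} is one whose terms add up to $0$. It is \emph{short} if its length lies between $1$ and $n$.

For a zero-sum sequence $B$, let $\m(B)$ be the largest $k$ such that $B$ is a product of $k$ non-empty zero-sum sequences. This is $\max\mathsf L(B)$ in the notation of \cite{FS}.

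\subsection{The invariants}
We use the standard facts (see \cite[Section 2.4]{FS}) that $n\le\eta(G)\le|G|$ and that
\[
\D_k(G)=\max\{|B|\colon\m(B)\le k\}=\max\{|B|\colon\m(B)=k\},
\]
where $B$ runs over zero-sum sequences. We call
\[
\e(B)=|B|-n\,\m(B)
\]
the \emph{excess} of $B$, so that
\begin{equation}\label{eq:exc}
\D_k(G)-kn=\max\{\e(B)\colon\m(B)=k\}.
\end{equation}
As $\m(BC)\ge\m(B)+\m(C)$, we have $\e(BC)\le\e(B)+\e(C)$. In particular, if $U$ is a non-empty zero-sum subsequence of $B$, then
\begin{equation}\label{eq:remove}
\e(U^{-1}B)\ge\e(B)+n-|U|.
\end{equation}
So removing short zero-sum subsequences never lowers the excess. If $\e(B)>0$, removing them as long as possible leaves a non-empty sequence of length less than $\eta(G)$. Hence
\begin{equation}\label{eq:emax}
\e(B)\le\eta(G)-1-n\quad\text{whenever }\e(B)>0.
\end{equation}

\section{Upper bounds for sequences without short zero-sums}\label{sec:short}

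The first bound is a standard application of the following theorem of P.~Scherk \cite{Sch}: if $A,A'\subset G$ contain $0$, and $0+0$ is the only representation of $0$ in $A+A'$, then $|A+A'|\ge|A|+|A'|-1$.

\begin{lemma}\label{lem:scherk}
Let $\ell$ be a positive integer and $h\ge\ell$ a real number. Let $S$ be a sequence over $G$ with all multiplicities at most $h$ and with no non-empty zero-sum subsequence of length at most $\ell$. Then $|S|\le h(|G|-1)/\ell$.
\end{lemma}

\begin{proof}
For $1\le i\le\ell$ let $A_i=\{0\}\cup\{g\colon\vv_g(S)\ge i\}$. If $a_i\in A_i$ for each $i$, then the non-zero $a_i$ form a subsequence of $S$. So $a_1+\dots+a_\ell=0$ only if all $a_i$ vanish. Applying Scherk's theorem repeatedly, we get
\[
|G|-1\ge\sum_{i=1}^{\ell}(|A_i|-1)=\sum_{g\in G}\min\{\vv_g(S),\ell\}\ge\frac{\ell}{h}|S|.\qedhere
\]
\end{proof}

The second bound is needed only for the exponent $1.94$. It combines the following known results, the last two of which are proved for the larger Erd\H{o}s--Ginzburg--Ziv constant.
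\begin{itemize}
\item[(a)] A subset of $C_3^r$ without three distinct elements of sum zero has size $O(2.756^r)$ \cite{EG}. Hence $\eta(C_3^r)=O(2.756^r)$.
\item[(b)] For primes $p\ge5$ one has $\eta(C_p^r)\le2p^3P(p)(2\sqrt p)^r$, where $P(p)=e^{O(\sqrt p)}$ is the number of partitions of $p$ \cite[Theorem 1.1 and Corollary 1.2]{Sau}.
\item[(c)] There is an absolute constant $c$ with $\eta(C_n^r)\le(cr\log r)^rn$ for all $n$ and all $r\ge2$ \cite{AD}.
\end{itemize}

\begin{lemma}\label{lem:eta}
If $n\ge3$, then $\eta(G)=O(n|G|^{0.94})$ with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\theta=0.94$. We first show that there is a constant $K\ge1$ with $\eta(C_p^r)\le Kp^{1+\theta r}$ for all odd primes $p$ and all $r\ge1$. For each fixed $p$ such a bound follows from (a) or (b), since $2.756<3^\theta$ and $2\sqrt p<p^\theta$ for $p\ge5$. So let $p$ be large. If $r\ge\sqrt p$, then (b) gives $\eta(C_p^r)\le(O(\sqrt p))^r\le p^{\theta r}$. If $2\le r<\sqrt p$, we use (c) and $c\sqrt p\log p\le p^\theta$. Finally, $\eta(C_p)=p$.

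Now let $V=\{g\in G\colon2g=0\}$ and $t=|V|$.

\noindent\textbf{Case 1:} $t\le|G|^\theta$. Write $n=p_1\cdots p_s$ with primes $p_i$, and let $G_i=p_1\cdots p_iG$. Then $G_{i-1}/G_i$ is an elementary $p_i$-group, of order at most $t$ if $p_i=2$. Thus $\eta(G_{i-1}/G_i)\le Kp_i|G|^\theta$ for each $i$. For a prime $p\mid n$ one has $\eta(G)\le p(\eta(pG)-1)+\eta(G/pG)$ by \cite[Proposition 5.7.11]{GHK}. Iterating this gives
\[
\eta(G)\le\sum_{i=1}^sp_1\cdots p_{i-1}\,\eta(G_{i-1}/G_i)\le2Kn|G|^\theta.
\]

\noindent\textbf{Case 2:} $t>|G|^\theta$. Then $n=2j$ with $2\le j\le|2G|=|G|/t<|G|^{0.06}$. Let $S$ have no short zero-sum subsequence, and put $M=\lfloor\sqrt{jt}\rfloor+1$.

Suppose that a coset $x+V$ contains $jM$ distinct terms of $S$, and split them into $j$ sets of size $M$. The sums of the $M^j$ transversals lie in $jx+V$, so at least $M^j/t>jM^{j-2}$ transversals have the same sum. At most $M^{j-2}$ of these contain any given element, so two of them are disjoint. Their union has length $n$ and sum $nx=0$, a contradiction.

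As all multiplicities in $S$ are less than $n$, we conclude that
\[
|S|\le n\cdot jM\cdot|G|/t\le n^{5/2}|G|t^{-1/2}\le6|G|^{0.68}.\qedhere
\]
\end{proof}

\section{An upper bound for $\kD(G)$}\label{sec:kD}

This section contains our result for general groups.

\begin{theorem}\label{thm:main}
Let $G$ be a finite abelian group of exponent $n\ge2$, and let $k\ge1$.
\begin{enumerate}
\item If $k\ge\lfloor(\eta(G)-1)/(n+1)\rfloor$, then $\D_k(G)\ge\D_0(G)+kn$.
\item If $k\ge2\eta(G)|G|/(n(n+1))$, then $\D_k(G)=\D_0(G)+kn$.
\end{enumerate}
\end{theorem}

As in \cite[Section 6]{FS}, we look for an element $g$ such that appending $g^n$ raises $\m$ by exactly one. The criterion used there involves the successive distance. We replace it by a condition on the multiplicity of $g$. The proof extends the exchange argument of \cite[Lemma 6.1]{FS}. A similar condition on multiplicities is familiar from work on the Erd\H{o}s--Ginzburg--Ziv constant (see \cite[Lemma 4.4]{GS}).

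\begin{lemma}\label{lem:stable}
Let $B$ be a zero-sum sequence with $\m(B)=k$. Let $g\in G$ have order $n$, and suppose that $2\vv_g(B)\ge k(n-1)$. Then $\m(Bg^{tn})=k+t$ for all $t\ge0$. In particular, $\e(B)\le\D_0(G)$.
\end{lemma}

\begin{proof}
Clearly $\m(Bg^n)\ge k+1$. If the inequality is strict, then after merging factors we can write $Bg^n=U_1\cdots U_{k+2}$ with non-empty zero-sum sequences $U_i$. Number them so that the multiplicities $a_i=\vv_g(U_i)$ are non-increasing. Since
\[
a_1+\dots+a_{k+2}=\vv_g(B)+n>(k+2)(n-1)/2,
\]
we have $a_1+a_2\ge n$. Thus $U_1U_2=g^nU$ for a zero-sum sequence $U$. It is non-empty, because $g^n$ has no proper non-empty zero-sum subsequence. Now $B=UU_3\cdots U_{k+2}$ contradicts $\m(B)=k$.

Hence $\m(Bg^n)=k+1$. Then $Bg^n$ again satisfies the hypothesis, and the first claim follows by induction. It implies $\e(Bg^{tn})=\e(B)$ for all $t$, and \eqref{eq:exc} and \eqref{eq:ap} give the second claim.
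\end{proof}

The threshold in Lemma \ref{lem:stable} grows with $k$. We remove this dependence by passing to a subsequence.

\begin{lemma}\label{lem:mult}
Let $B$ be a zero-sum sequence with $\e(B)>\D_0(G)$, and let $g\in G$ have order $n$. Then
\[
\vv_g(B)<\frac{n-1}{n+1}\bigl(\eta(G)-\e(B)\bigr).
\]
\end{lemma}

\begin{proof}
Let $v=\vv_g(B)$ and $B=g^vS$. Remove short zero-sum subsequences from $S$ until a sequence $S'$ with $|S'|<\eta(G)$ remains. Then $B'=g^vS'$ is a zero-sum sequence, and $\e(B')\ge\e(B)>\D_0(G)$ by \eqref{eq:remove}. Lemma \ref{lem:stable} shows that $2v<(n-1)\m(B')$. Therefore
\[
2nv<(n-1)\bigl(|B'|-\e(B')\bigr)<(n-1)\bigl(v+\eta(G)-\e(B)\bigr),
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. We sharpen the argument of \cite[Lemma 5.1]{FS}. The hypothesis says that $(k+1)(n+1)\ge\eta(G)$. Let $B$ satisfy $\m(B)=k+1$ and $|B|=\D_{k+1}(G)$, and write it as a product of $k+1$ non-empty zero-sum sequences. Either one of them is short, or $|B|\ge\eta(G)$. In both cases $B$ has a short zero-sum subsequence $U$. Since $\m(U^{-1}B)\le k$, we get $\D_{k+1}(G)\le\D_k(G)+n$. So $\D_k(G)-kn$ is non-increasing in the given range, and it is at least its limit $\D_0(G)$.

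2. Since $|G|\ge n$, the first part applies in this range. By \eqref{eq:exc} it therefore suffices to show that every zero-sum sequence $B$ with $\e(B)>\D_0(G)$ satisfies $\m(B)<2\eta(G)|G|/(n(n+1))$.

Let $\ell=\lfloor n/2\rfloor$. Remove from $B$ non-empty zero-sum subsequences of length at most $\ell$ as long as possible. Let $C$ be the resulting sequence and $e=\e(C)$. By \eqref{eq:remove}, removing such a subsequence $U$ raises the excess by at least $n-|U|\ge|U|$. As $\e(B)>0$, we get
\[
0\le|B|-|C|\le e-\e(B)<e.
\]
Put $h=2\ell(\eta(G)-e)/(n+1)$. By \eqref{eq:emax} we have $h\ge\ell$.

We claim that all multiplicities in $C$ are at most $h$. If $\ord(g)<n$, then $\ord(g)\le\ell$, so $\vv_g(C)<\ell$ by the choice of $C$. If $\ord(g)=n$, the claim follows from Lemma \ref{lem:mult}, since $e>\D_0(G)$ and $n-1\le2\ell$. Lemma \ref{lem:scherk} now yields
\[
n\,\m(B)<|B|<|C|+e<\frac{2(\eta(G)-e)|G|}{n+1}+e\le\frac{2\eta(G)|G|}{n+1}.\qedhere
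\]
\end{proof}

\begin{corollary}\label{cor:poly}
Let $G$ be a finite abelian group of exponent $n\ge2$.
\begin{enumerate}
\item $\kD(G)\le\lceil|G|^2/6\rceil$, and $\kD(G)=O(|G|^{1.94})$ with an absolute implied constant.
\item If $G$ has rank at most $r$, where $r\ge2$, then $\kD(G)\le\lceil2(cr\log r)^r|G|/n\rceil$. In particular, $\kD(G)\le|G|/3$ for all but finitely many groups of rank at most $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. For $n\ge3$, combine Theorem \ref{thm:main} with $\eta(G)\le|G|$ and with Lemma \ref{lem:eta}, respectively. For $n=2$, use $\kD(C_2)=1$ and Theorem \ref{thm:two} below.

2. The group $G$ embeds in $C_n^r$, so $\eta(G)\le\eta(C_n^r)$ and (c) applies. Only finitely many groups of rank at most $r$ have exponent below a given bound.
\end{proof}

\begin{remark}
A positive power of $|G|$ is needed for every fixed exponent. Let $G=C_n^r$ with $r\ge3$, let $g\in X=\{1\}\times\{0,1\}^{r-1}$, and consider $S=g^{tn}\prod_{x\in X}x^{n-1}$. Its length is $tn+L$ with $L=(n-1)2^{r-1}$. Every non-empty zero-sum subsequence other than $g^n$ has length at least $2n$, so $S$ has at most $t+L/(2n)$ disjoint ones. For large $t$ this gives $\D_0(G)\ge(n-1)(2^{r-2}-1)$. On the other hand, $\D_k(G)\le k\D_1(G)$, and $\D_1(G)\le n(1+(r-1)\log n)$ by \cite[Theorem 5.5.5]{GHK}. Hence $\kD(C_n^r)\ge c_n2^r/r$ for some $c_n>0$.
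\end{remark}

\begin{remark}\label{rem:open}
The range in Theorem \ref{thm:main}.1 is best possible: by Theorem \ref{thm:two} and \eqref{eq:sets} below, the inequality fails for all smaller $k$ when $G=C_2^r$ with odd $r\ge3$. The natural sharp form of Theorem \ref{thm:main}.2 would be
\[
\kD(G)\le\max\{1,\lfloor(\eta(G)-1)/(n+1)\rfloor\}.
\]
It would follow from $\D_{k+1}(G)\ge\D_k(G)+n$ for all $k$, a possibility raised in \cite[Section 6]{FS}. We can neither prove nor disprove these two statements.
\end{remark}

\section{$\D_k(G)$ for elementary $2$-groups}\label{sec:two}

In this section $G=C_2^r$ with $r\ge2$, and $N=2^r$. A \emph{zero-sum set} is a subset of $G\setminus\{0\}$ with sum zero, regarded as a sequence without repetitions. A \emph{line} is a zero-sum set with three elements. The set $G\setminus\{0\}$ is a zero-sum set, and every non-empty zero-sum set has at least three elements.

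\subsection{Technical results}
For every zero-sum sequence $B$ and every $g\ne0$ we have $\m(Bg^2)=\m(B)+1$ by \cite[Lemma 6.1]{FS}, and clearly $\m(B0)=\m(B)+1$. Let $X$ be the set of non-zero elements of odd multiplicity in $B$. Then $\m(X)\le\m(B)$ and $\e(B)=\e(X)-\vv_0(B)$. Since we may also append squares without changing the excess, \eqref{eq:exc} becomes
\begin{equation}\label{eq:sets}
\D_k(G)-2k=\max\{\e(X)\colon X\text{ a zero-sum set},\ \m(X)\le k\}
\end{equation}
(cf.~\cite[Proposition 7.5]{FS}). Thus $\D_0(G)$ is the largest excess of a zero-sum set, and $\kD(G)$ is the least value of $\m$ on the sets attaining it.

By \emph{switching} a line $L$ we mean replacing $X$ by the symmetric difference $X\triangle L$. The product of the sequences $X\triangle L$ and $L$ differs from $X$ by a square, and $\e(L)=1$. Hence
\begin{equation}\label{eq:switch}
\e(X)\le\e(X\triangle L)+1,
\end{equation}
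whether or not $L$ is contained in $X$.

An \emph{outer partition} is a partition of $G\setminus H$ into $N/4$ lines, where $H$ is a subgroup of index $4$. Such partitions are constructed in \cite[Proposition 7.6]{FS} from a result of L.~J.~Paige \cite{Pai}. We need to prescribe some of their lines.

\begin{lemma}\label{lem:outer}
Let $r\ge4$.
\begin{enumerate}
\item Every subgroup of index $4$ admits an outer partition, and every line belongs to some outer partition.
\item If $a,b,c,d$ are independent, then some outer partition contains both $\{a,b,a+b\}$ and $\{c,d,c+d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=H\oplus\langle a,b\rangle$ with $H$ of index $4$. Identify $H$ with the additive group of a field, and let $\lambda\in H\setminus\{0,1\}$. The lines
\[
L_h=\{a+h,\ b+\lambda h,\ a+b+(1+\lambda)h\},\qquad h\in H,
\]
partition $G\setminus H$, and $L_0=\{a,b,a+b\}$. This proves the first part. For the second, choose $H$ to contain $u=a+c$ and $v=b+d$, and take $\lambda=v/u$. Then $L_u=\{c,d,c+d\}$.
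\end{proof}

\begin{proposition}\label{prop:reduce}
Let $r\ge4$, let $X$ be a zero-sum set, and let $\mathcal P$ be an outer partition. Put $s=\sum_{L\in\mathcal P}\max\{0,|L\setminus X|-1\}$. Then
\[
\e(X)\le\D_0(C_2^{r-2})+2^{r-2}-\lfloor s/2\rfloor.
\]
\end{proposition}

\begin{proof}
Let $H$ be the subgroup belonging to $\mathcal P$, let $M=2^{r-2}$, and let $z=|G\setminus(H\cup X)|$. Exactly $z-s$ lines of $\mathcal P$ are not contained in $X$. Switch the other $t=M-z+s$ lines. The resulting set has $u=3M-z-3t$ elements outside $H$.

We remove these elements by at most $\lceil u/2\rceil$ further switches. As long as two of them lie in the same coset of $H$, switch the line through them. Its third element is in $H$, so the number of elements outside $H$ drops by two. In the end each non-zero coset contains at most one element. The current set has sum zero, so either no element or exactly three elements remain outside $H$. In the latter case, switch the line through two of the three. This leaves outside $H$ either nothing or two elements of one coset, and at most one more switch is needed.

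We have reached a zero-sum set in $H$, and the number of switches is at most
\[
\lceil t+u/2\rceil=\lceil(3M-z-t)/2\rceil=M-\lfloor s/2\rfloor.
\]
The claim follows from \eqref{eq:switch}.
\end{proof}

For small $k$ we need to pack lines into arbitrary sets. We use J.~Kahn's form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem, which reads as follows for triples. For each $\varepsilon>0$ there is a $\delta>0$ with this property. Let a finite family of triples carry non-negative weights of total $\mu$, such that the triples through any point have total weight at most $1$, and those through any two distinct points have total weight at most $\delta$. Then the family has at least $(1-\varepsilon)\mu$ pairwise disjoint members.

\begin{lemma}\label{lem:pack}
Every $X\subset G\setminus\{0\}$ contains at least $\min\{|X|/3,|X|-N/2\}-o(N)$ pairwise disjoint lines, uniformly in $X$ as $r\to\infty$.
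\end{lemma}

\begin{proof}
Let $q=|X|-N/2$ and $\mu=\min\{|X|/3,q\}$. We may assume that $q>0$. Of the $N/2-1$ lines through $x\in X$, at most $N-1-|X|$ are not contained in $X$. So we can fix a family $\mathcal L_x$ of $q$ lines in $X$ through $x$. Let $Y_x$ be the set of the $2q$ elements other than $x$ on these lines. The matrix
\[
P(x,y)=\frac{1-(\mu/q)\mathbf 1_{Y_x}(y)}{|X|-2\mu},\qquad x,y\in X,
\]
has non-negative entries and row sums $1$. Hence there is a probability vector $\pi$ with $\pi P=\pi$, and $\pi(y)\le1/(|X|-2\mu)\le6/N$ for all $y$.

Give each line $L$ the weight $(\mu/q)\sum_{x\colon L\in\mathcal L_x}\pi(x)$. The total weight is $\mu$. The lines through $y\in X$ have total weight
\[
\mu\pi(y)+\frac{\mu}{q}\sum_{x\colon y\in Y_x}\pi(x)=\mu\pi(y)+1-(|X|-2\mu)\pi(y)\le1.
\]
Two distinct points lie on only one line, and each line has weight at most $18/N$. So Kahn's theorem applies.
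\end{proof}

\subsection{Main results}
We first determine the two invariants. The values for $r\le5$ were known (see \cite[Remark 5.3, Theorems 7.9 and 7.10]{FS}), but the proof does not use them.

\begin{theorem}\label{thm:two}
Let $r\ge2$. Then
\[
\D_0(C_2^r)=\left\lceil\frac{2^r-1}{3}\right\rceil
\quad\text{and}\quad
\kD(C_2^r)=\begin{cases}
1&\text{if }r=2,\\
(2^r-2)/3&\text{if $r$ is odd},\\
(2^r-7)/3&\text{if $r\ge4$ is even}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $d_r=\lceil(2^r-1)/3\rceil$. For $r=2$ the only non-empty zero-sum set is a line. For $r=3$, taking complements shows that a non-empty zero-sum set has $3$, $4$, or $7$ elements. The corresponding values of $\m$ are $1,1,2$, and those of $\e$ are $1,2,3$. This settles $r\le3$.

Let $r\ge4$. Since $d_r=d_{r-2}+2^{r-2}$, Proposition \ref{prop:reduce} and induction give $\D_0(G)\le d_r$. Equality holds, as
\[
\e(G\setminus\{0\})\ge N-1-2\lfloor(N-1)/3\rfloor=d_r.
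\]

Now let $X$ be a zero-sum set with $\e(X)=d_r$, and consider the zero-sum set $Z=G\setminus(X\cup\{0\})$. In Proposition \ref{prop:reduce} we must have $s\le1$ for every outer partition. By Lemma \ref{lem:outer}, $Z$ therefore contains neither a line nor four independent elements. So $Z$ lies in a subgroup $K$ of order $8$, and the case $r=3$ shows that $|Z|\in\{0,4\}$.

Suppose that $r$ is odd and $|Z|=4$. Then $K\setminus(Z\cup\{0\})$ is a line. The index of $K$ is a power of $4$, so $G\setminus K$ is a disjoint union of lines by repeated use of Lemma \ref{lem:outer}.1. Hence $\e(X)\le(N-5)/3<d_r$, a contradiction. For odd $r$ we thus have $Z=\emptyset$, and $\kD(G)=(N-1-d_r)/2=(N-2)/3$.

If $r$ is even, the complement $X$ in $G\setminus\{0\}$ of any zero-sum set with four elements satisfies $\m(X)\le\lfloor(N-5)/3\rfloor=(N-7)/3$, and hence $\e(X)\ge d_r$. So $|Z|=4$ does occur, and $\kD(G)=(N-5-d_r)/2=(N-7)/3$.
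\end{proof}

Our last result describes the constants before the progression begins.

\begin{theorem}\label{thm:profile}
Let $N=2^r$. As $r\to\infty$, we have uniformly in $k\ge1$
\[
\D_k(C_2^r)=o(N)+\begin{cases}
4k&\text{if }k\le N/8,\\
2k+N/4&\text{if }N/8\le k\le N/4,\\
3k&\text{if }N/4\le k\le N/3,\\
2k+N/3&\text{if }k\ge N/3.
\end{cases}
\]
\end{theorem}

\begin{proof}
The range $k\ge N/3$ is covered by Theorem \ref{thm:two}, so let $k<N/3$ and $r\ge3$.

We begin with the lower bounds. Any $3k-1$ distinct non-zero elements show that $\D_k(G)\ge3k$. For $k\le N/8$, any $4k-1$ distinct elements outside a subgroup of index $2$ show that $\D_k(G)\ge4k$. By \eqref{eq:sets}, $\D_k(G)-2k$ is non-decreasing, so $\D_k(G)\ge2k+N/4$ for $k\ge N/8$.

For the upper bounds we use that every sequence of length at least $1+\sqrt{2N}$ has a non-empty zero-sum subsequence of length at most $4$ \cite[Lemma 7.4]{FS}. Removing such subsequences one by one gives $\D_k(G)\le4k+O(\sqrt N)$.

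Next let $X$ be a zero-sum set with $\m(X)\le k$, and let $\tau$ be the largest number of disjoint lines in $X$. Remove these lines first, and then zero-sum subsequences of length at most $4$. With Lemma \ref{lem:pack} we obtain
\[
\m(X)\ge\tau+\frac{|X|-3\tau}{4}-O(\sqrt N)\ge\min\left\{\frac{|X|}{3},\frac{|X|}{2}-\frac N8\right\}-o(N).
\]
Hence $\e(X)=|X|-2\m(X)\le\max\{k,N/4\}+o(N)$. By \eqref{eq:sets} we get $\D_k(G)\le\max\{3k,2k+N/4\}+o(N)$, which completes the proof.
\end{proof}

Freeze and Schmid observed that the differences $\D_{k+1}(C_2^5)-\D_k(C_2^5)$ are not monotone. Theorem \ref{thm:profile} shows that this persists on a large scale. All but $o(N)$ of the differences with $N/8\le k\le N/4$ already equal $\exp(G)$, although the final progression starts only near $N/3$.

\end{document}
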